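\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[Oscillation and Nikishin systems]{Oscillatory banded matrices, Nikishin systems and a Favard theorem with a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The direct and inverse spectral problems are solved for semi-infinite oscillatory matrices with $p$ subdiagonals and $q$ superdiagonals. Neither boundedness nor a positive bidiagonal factorization is assumed. These matrices are shown to be exactly the recursion matrices of the mixed-type Nikishin systems generated by measures on alternating half-lines. Masses at the common endpoints $0$ and $\infty$ may occur, and the possible ones are described by finitely many explicit inequalities.

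It follows that every bounded oscillatory banded matrix has an entrywise positive matrix of spectral measures. For unbounded matrices this is shown to be false. The relation between oscillation and the AT property is determined, and the Karlin--McGregor representation is extended to all oscillatory banded transition matrices.
\end{abstract}

\maketitle

\section{Introduction}

The spectral theory of Jacobi matrices works in both directions. Favard's theorem attaches a positive measure to the matrix, and every positive measure with infinite support and finite moments arises in this way. By the work of Stieltjes, the measure can be placed on $[0,\infty)$ exactly when the matrix is totally nonnegative. For a matrix with $p$ subdiagonals and $q$ superdiagonals, the orthogonal polynomials become multiple orthogonal polynomials of mixed type, and the measure becomes a $q\times p$ matrix of linear functionals. No general spectral theorem turns these functionals into positive measures. Coussement and Van Assche \cite{CVA} pointed out that necessary and sufficient conditions are lacking.

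Branquinho, Foulqui\'e-Moreno and Ma\~nas \cite{BFM22} obtained positive measures for bounded Hessenberg matrices ($q=1$) that admit a positive bidiagonal factorization (PBF). They also asked how oscillation is related to the AT property. Their theorem was extended to arbitrary $q$ in \cite{BFM23}, and normality on the step-line was studied in \cite{BFM24}. Unbounded matrices were reached for $q=1$ through branched continued fractions \cite{PSZ,Lima}. For general $q$ they were treated in \cite{BFM26}, where the shifted truncations are required to have PBFs giving the same initial conditions; see \cite{M26a} for this coherence hypothesis. A PBF implies oscillation, but not conversely \cite{BFMtetra}. Ma\~nas \cite{M26b} recently characterized its existence by the convergence of $p+q-2$ series. Two questions remain. What happens without the factorization? And which measures are spectral measures of oscillatory matrices?

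Special cases point to the systems of Nikishin \cite{Nik} and their mixed-type version \cite{FLLS}, which are known to be perfect \cite{FL1,FL2}. For recursions with two nonzero diagonals, Aptekarev, Kalyagin and Saff \cite{AKS} found a formal Nikishin structure when the coefficients are summable perturbations of a constant. Delvaux and L\'opez Garc\'ia \cite{DL} obtained true Nikishin systems for certain periodic coefficients. In the opposite direction, Nikishin systems on stars have positive recursion coefficients \cite{LM}. Constant coefficients are treated in \cite{BGL}, and a spectral density of rank one is computed for Toeplitz matrices in \cite{M26b}.

A matrix is totally nonnegative (TN) if all its minors are nonnegative, and totally positive (TP) if they are all positive. A TN matrix with a TP power is oscillatory. We write $S^-(z)$ and $S^+(z)$ for the least and greatest number of sign changes of a vector $z$ when signs are assigned to its zero entries, and $J=\operatorname{diag}(1,-1,1,\dots)$. We use the following classical facts about finite matrices.

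\begin{teo}[\cite{GK}, {\cite[Chapters 1--3 and 5]{Pinkus}}]\label{t:classical}
\leavevmode
\begin{enumerate}
\item TP matrices are dense among TN matrices. If $C$ is square and TP, so is $JC^{-1}J$.
\item If $C$ is TP and $z\ne0$, then $S^+(Cz)\le S^-(z)$. If equality holds and the first entries of $z$ and $Cz$ are nonzero, they have the same sign.
\item A square TP matrix has simple eigenvalues $\lambda_1>\lambda_2>\dots>0$. They are strictly interlaced by the eigenvalues of the matrix with the first row and column removed. An eigenvector for $\lambda_j$ has nonzero first entry and $S^-=S^+=j-1$.
\item A nonsingular TN matrix with positive first subdiagonal and superdiagonal is oscillatory.
\end{enumerate}
\end{teo}

In this paper both questions are answered. The main result, Theorem~\ref{t:main}, says that a banded matrix, bounded or not, is oscillatory if and only if it is the recursion matrix of an admissible Nikishin system. In particular, its matrix of measures has rank one away from the origin, and the ratios of these measures extend analytically to $\C\setminus(-\infty,0]$. As far as we know, this is new even under the hypotheses of \cite{BFM22}. Theorem~\ref{t:positive} then removes the PBF hypothesis from the bounded Favard theorems of \cite{BFM22,BFM23}, at the necessary price of allowing signs in the initial conditions. As in \cite{BFM22}, the measures are limits of discrete ones. The discrete measures now have signs, so the main difficulty is to exclude cancellation in the limit.

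Section 2 deals with banded matrices and their recursion polynomials. Section 3 introduces the Nikishin systems and solves the inverse problem. Section 4 proves the Favard theorem, and Section 5 contains the applications.

\section{Banded matrices and recursion polynomials}

\subsection{Recursion polynomials and spectral matrices}

Let $p,q\ge1$. A real matrix $T=(T_{i,j})_{i,j\ge0}$ is \emph{$(p,q)$-banded} if $T_{i,j}=0$ unless $-q\le i-j\le p$, and $T_{n+p,n}>0$, $T_{n,n+q}>0$ for all $n$. It is called oscillatory if all its leading principal submatrices are. The submatrix with rows $i,\dots,i'$ and columns $j,\dots,j'$ is denoted by $T[i{:}i';j{:}j']$.

\begin{defi}[Recursion polynomials]
Let $\xi\in\R^{q\times q}$ and $\nu\in\R^{p\times p}$ be invertible and lower triangular. The row vectors $B_n\in\R[x]^q$ and the column vectors $A_n\in\R[x]^p$ are determined by
\[
\sum_mT_{n,m}B_m=xB_n,\qquad \sum_nA_nT_{n,m}=xA_m,
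\]
where $B_0,\dots,B_{q-1}$ are the rows of $\xi$ and $A_0,\dots,A_{p-1}$ are the columns of $\nu^\top$. A $q\times p$ matrix $\Psi=(\psi_{b,a})$ of real measures with finite moments is a \emph{spectral matrix} of $T$ if
\[
\int B_n\,d\Psi\,A_m=\delta_{n,m},\qquad n,m\ge0 .
\]
If moreover $\xi$ and $\nu$ have positive diagonals, $T$ is a \emph{recursion matrix} of $\Psi$.
\end{defi}

Number the monomial vectors by $f_{jp+a-1}=x^j\e_a$, $1\le a\le p$. Then $A_n$ is a combination of $f_0,\dots,f_n$ with nonzero last coefficient, which is positive if $\nu$ has positive diagonal. The same holds for $B_n$, so both sequences are bases. The bilinear form defined by $\langle B_n,A_m\rangle=\delta_{n,m}$ satisfies $\langle x^kB_n,A_m\rangle=(T^k)_{n,m}=\langle B_n,x^kA_m\rangle$. Hence $\Psi$ is a spectral matrix if and only if
\begin{equation}\label{e:moments}
\int x^k\,d\Psi=\xi^{-1}\,T^k[0{:}q-1;0{:}p-1]\,\nu^{-\top},\qquad k\ge0 .
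\end{equation}

\subsection{Minors of oscillatory banded matrices}

The first lemma is a form of the known criteria for banded total positivity, see \cite{BFM24}. Its last step is Neville elimination.

\begin{lemma}\label{l:minors}
For a $(p,q)$-banded matrix $T$ the following are equivalent:
\begin{enumerate}
\item $T$ is TN.
\item $T$ is oscillatory.
\item For all $n\ge1$, the minors $\det T[k{:}k+n-1;0{:}n-1]$, $0\le k\le p$, and $\det T[0{:}n-1;k{:}k+n-1]$, $0\le k\le q$, are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$ and let $m(r,c)=\det T[r{:}r+n-1;c{:}c+n-1]$. For a TP matrix the Desnanot--Jacobi identity gives $m(r,c)m(r+1,c+1)\ge m(r+1,c)m(r,c+1)$. Multiplying such inequalities,
\[
m(r,c)\,m(r',c')\ge m(r',c)\,m(r,c'),\qquad r\le r',\quad c\le c'.
\]
By density this holds for TN matrices. If $-q\le r-c\le p$, take $r'=c+p$ and $c'=r+q$. The two minors on the right are then products of entries of the extreme diagonals, so $m(r,c)>0$. Thus (1) implies (3) and, by Theorem~\ref{t:classical}(4), also (2). Clearly (2) implies (1).

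Assume (3), and write $T_i$ for the rows of $T$. Put $T'_i=T_i$ for $i<p$. For $i\ge p$ put $T'_i=T_i-\gamma_iT'_{i-1}$, with $\gamma_i$ chosen to annihilate the entry $(i,i-p)$. Inductively, $T'[p-1{:}i-1;0{:}i-p]$ is triangular and has the same positive determinant as the corresponding block of $T$. Hence $T'_{i-1,i-p}>0$, so $\gamma_i$ exists and is positive. Now $T$ is a nonnegative bidiagonal matrix times $T'$, and $T'$ has $p-1$ subdiagonals and satisfies (3) with $p-1$ in place of $p$. Repeating this, first on rows and then on columns, we reach a positive diagonal matrix. So $T$ is a product of TN matrices.
\end{proof}

\begin{lemma}\label{l:cyclic}
If $T$ is oscillatory, then $\det\big((T^n)_{0,j}\big)_{n,j=0}^m>0$ for every $m$.
\end{lemma}

\begin{proof}
Let $Y_{n,j}=(T^n)_{0,j}$. Then
\[
Y=\begin{bmatrix}1&0\\0&Y\end{bmatrix}\begin{bmatrix}1\;\;0\;\;\cdots\\T\end{bmatrix},
\]
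so $Y$ is TN by induction on the number of rows; this is the production matrix argument of \cite{PSZ}. By the Cauchy--Binet formula,
\[
\det Y[0{:}m;0{:}m]=\det Y[1{:}m;1{:}m]\ge\det Y[0{:}m-1;0{:}m-1]\,\det T[0{:}m-1;1{:}m].
\]
The last factor is positive by Lemma~\ref{l:minors}.
\end{proof}

\section{Nikishin systems}

\subsection{Chains and end masses}

For $x\in\C\setminus(-\infty,0]$ we use the Nevanlinna kernel
\[
K(x,t)=\frac{(x-1)(1+t)}{x+t}=(1+t)-\frac{(1+t)^2}{x+t}.
\]
It is continuous in $t\in[0,\infty]$, with $K(x,\infty)=x-1$. We identify $\R^{p-1}$ with the span of $\e_2,\dots,\e_p$ in $\R^p$.

\begin{defi}[Chains]
The only \emph{chain} of length $1$ is the constant $1$. A chain of length $p\ge2$ is a row vector
\begin{equation}\label{e:chain}
w(x)=\e_1+c+\int_{[0,\infty]}K(x,t)\,d\tau(t),\qquad d\tau=w'\,d\rho\ \text{ on }(0,\infty),
\end{equation}
together with its data. Here $c\in\R^{p-1}$, $w'$ is a chain of length $p-1$, $\rho$ is a positive measure on $(0,\infty)$ with infinite support, and $\tau$ is a finite $\R^{p-1}$-valued measure on $[0,\infty]$. The prime never denotes a derivative.

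The chains $w,w',w'',\dots$ are the \emph{levels} of $w$. The vectors $\tau(\{0\})$ and $\tau(\{\infty\})$ of all levels are its \emph{end masses}. A chain is \emph{compact} if its end masses vanish and every $\rho$ has compact support in $(0,\infty)$.
\end{defi}

Up to constants and signs, a compact chain is a Nikishin system of functions in the usual sense, with generating measures alternately on the negative and positive half-lines. Define $w(0)$ and $w(\infty)$ by \eqref{e:chain}, using $K(0,t)=-(1+t)/t$ and $K(\infty,t)=1+t$, when the integral over $[0,\infty]$ converges absolutely. Otherwise put $w(0)=0$, respectively $w(\infty)=0$.

\begin{defi}[End cones]
We define cones $\CC_0^r(w),\CC^r_\infty(w)\subset\Lambda^r\R^p$. For $p=1$ they are $[0,\infty)$ if $r=0$, $[0,\infty)\e_1$ if $r=1$, and $\{0\}$ otherwise. For $p\ge2$ let $\HH_0^{-1}=\HH_\infty^{-1}=\{0\}$ and
\begin{align*}
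\HH_0^r&=\{\omega\in\CC_0^r(w'):\omega\wedge\tau(\{0\})\in\CC_0^{r+1}(w')\},&
\CC_0^r(w)&=(-1)^r\HH_0^r+(-1)^{r-1}\HH_0^{r-1}\wedge w(0),\\
\HH_\infty^r&=\{\eta\in\CC_\infty^r(w'):\tau(\{\infty\})\wedge\eta\in\CC_\infty^{r+1}(w')\},&
\CC_\infty^r(w)&=\HH_\infty^r+w(\infty)\wedge\HH_\infty^{r-1}.
\end{align*}
The chain is \emph{admissible} if $1\in\CC_0^0(w)\cap\CC^0_\infty(w)$. Equivalently, $\tau(\{0\})\in\CC_0^1(w')$ and $\tau(\{\infty\})\in\CC_\infty^1(w')$ at every level.
\end{defi}

\begin{defi}[Nikishin systems]
A \emph{Nikishin system} of size $q\times p$ is a matrix of measures
\[
d\Psi=u(x)^\top v(x)\,d\sigma(x)+M\,d\delta_0 .
\]
Here $u$ and $v$ are chains of lengths $q$ and $p$, $M\in\R^{q\times p}$, and $\sigma$ is a positive measure on $(0,\infty)$ with infinite support and $\int(1+x)^m|u||v|\,d\sigma<\infty$ for all $m$.

Let $\Lambda^rM\in\Lambda^r\R^q\otimes\Lambda^r\R^p$ be the matrix of minors of order $r$. The system is \emph{admissible} if $u$ and $v$ are admissible and
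\begin{equation}\label{e:M}
(\alpha\otimes\beta)(\Lambda^rM)\ge0
\end{equation}
for all $r\ge1$ and all linear forms $\alpha\ge0$ on $\CC_0^r(u)$ and $\beta\ge0$ on $\CC_0^r(v)$. It is \emph{compact} if $u$ and $v$ are compact, $M=0$, and $\sigma$ has compact support in $(0,\infty)$.
\end{defi}

The cones are polyhedral, so admissibility amounts to finitely many inequalities. \emph{It holds automatically when $M$ and the end masses vanish.} For $q=1$, condition \eqref{e:M} just says that $M\in\CC_0^1(v)$.

We shall twice need a division formula. Let $k_d(x,t)=(x-1)^{d-1}K(x,t)$, and let $P$ be a polynomial of degree less than $d$. Then
\begin{equation}\label{e:division}
K(x,t)P(x)=(-1)^{d-1}k_d(x,t)\frac{P(-t)}{(1+t)^{d-1}}+\big(\text{polynomial in $x$ of degree}<d\big),
\end{equation}
because the pole at $x=-t$ cancels. The coefficients of the polynomial are continuous in $t\in[0,\infty]$, since its values at positive $x$ are.

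\subsection{The Chebyshev property and the inverse problem}

A \emph{nested family} is a sequence $I_1\supseteq\dots\supseteq I_p$ of possibly empty intervals of integers in $[0,d)$. Order the pairs $(j,a)$ with $j\in I_a$ lexicographically, and let $n$ be their number. We consider three kinds of rows indexed by these pairs:
\begin{itemize}
\item the \emph{point row} $(x^jw_a(x))$ of $x>0$;
\item the \emph{left row} $(\delta_{j,0}\,m_a)$ of $m\in\R^p$;
\item the \emph{right row} $(\delta_{j,d-1}\,m_a)$ of $m\in\R^p$.
\end{itemize}
For $r+s+r'=n$, form the determinant with $r$ left rows, then the point rows of $x=(x_1,\dots,x_s)$, then $r'$ right rows. It extends to a bilinear function $D_w(\omega;x;\eta)$ of $\omega\in\Lambda^r\R^p$ and $\eta\in\Lambda^{r'}\R^p$. Put $D_w(x)=D_w(1;x;1)$.

Without end masses and end rows, the next proof is the determinantal form of Nikishin's argument; see \cite{Nik,Kui}.

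\begin{pro}[Chebyshev property]\label{p:cheb}
Let $w$ be an admissible chain and $0<x_1<\dots<x_s$. For every nested family,
\[
D_w(\omega;x;\eta)\ge0,\qquad \omega\in\CC_0^r(w),\quad\eta\in\CC_\infty^{r'}(w).
\]
If $s=n$, then $D_w(x)>0$.
\end{pro}

\begin{proof}
If $0\notin I_1$, the left rows vanish. Then either the determinant is zero, or $r=0$ and a power of $x_i$ can be extracted from each point row. If $d-1\notin I_1$, either the determinant is zero, or $r'=0$ and $d$ can be lowered. So we may assume $I_1=[0,d)$. For $p=1$ we have a Vandermonde determinant with nodes in $[0,\infty]$. We proceed by induction on $p$.

When $w(0)\neq0$, its left row is the limit of the point row as $x\to0$. When $w(\infty)\ne0$, its right row is the limit of $x^{1-d}$ times the point row as $x\to\infty$. It therefore suffices to treat $\omega=(-1)^r\omega'$ with $\omega'\in\HH_0^r$, and $\eta\in\HH^{r'}_\infty$. The end rows now vanish in the $d$ columns $(j,1)$. If $s<d$ the determinant is zero, so let $s\ge d$.

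Move these $d$ columns to the front. They pass each column $(j,a)$ with $a\ge2$ exactly $d-1-j$ times, so we multiply that column by $(-1)^{d-1-j}$ to keep the determinant. By \eqref{e:division}, after subtracting combinations of the first $d$ columns, the point rows have the entries
\[
\int k_d(x_i,t)\,R_{j,a}(dt),\qquad R_{j,a}(dt)=\frac{t^j}{(1+t)^{d-1}}\,d\tau_a(t),\qquad a\ge2 .
\]
The right rows are unchanged. Each left row is multiplied by $(-1)^{d-1}$, which together with the sign in $\omega$ gives $(-1)^{dr}$. This cancels the sign produced by placing the left rows after the $d$ rows used for the first $d$ columns. The Cauchy--Binet formula gives
\begin{equation}\label{e:andreief}
D_w(\omega;x;\eta)=\int_{0\le t_1<\dots<t_{s-d}\le\infty}\kappa(x,t)\,
\det\big[\omega';R(dt_1);\dots;R(dt_{s-d});\eta\big].
\end{equation}
The kernel is a Cauchy--Vandermonde determinant:
\[
\kappa(x,t)=\det\big(1,x_i,\dots,x_i^{d-1},k_d(x_i,t_1),\dots,k_d(x_i,t_{s-d})\big)
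=\frac{\prod_{i<i'}(x_{i'}-x_i)\prod_{l<l'}(t_{l'}-t_l)\prod_l(1+t_l)^{d+1}}{\prod_{i,l}(x_i+t_l)} .
\]
It is positive for finite $t_l$, and nonnegative at $t_{s-d}=\infty$ by continuity.

On $(0,\infty)$, the row $R(dt)$ is a positive measure times the point row of $w'$ for the family $I_2\supseteq\dots\supseteq I_p$. Its atoms at $0$ and $\infty$ are the left row of $\tau(\{0\})$ and the right row of $\tau(\{\infty\})$. Thus each determinant in \eqref{e:andreief} is a $D_{w'}$ whose first argument is $\omega'$ or $\omega'\wedge\tau(\{0\})$, and whose last argument is $\eta$ or $\tau(\{\infty\})\wedge\eta$. All of these are nonnegative, by the definition of $\HH_0^r,\HH_\infty^{r'}$ and induction. If $\omega=\eta=1$, the part of the integral with all $t_l\in(0,\infty)$ is positive, because $\rho$ has infinite support.
\end{proof}

\begin{pro}[Inverse problem]\label{p:inverse}
Let $\Psi$ be an admissible Nikishin system. For any two nested families of the same size $n$, one for $u$ and one for $v$,
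\begin{equation}\label{e:momdet}
\det\Big(\int x^{i+j}\,d\psi_{b,a}\Big)_{(i,b),(j,a)}>0 .
\end{equation}
Moreover, $\Psi$ has a $(p,q)$-banded recursion matrix, and every such matrix is oscillatory.
\end{pro}

\begin{proof}
By the Cauchy--Binet formula, the determinant equals
\[
\sum_{r\ge0}\int_{x_1<\dots<x_{n-r}}\big(D_u(\,\cdot\,;x;1)\otimes D_v(\,\cdot\,;x;1)\big)(\Lambda^rM)\,d\sigma^{\otimes(n-r)} .
\]
All terms are nonnegative by Proposition~\ref{p:cheb} and \eqref{e:M}. The term $r=0$ is positive.

The monomials $f_0,\dots,f_{n-1}$ form a nested family, so the moment matrix has positive leading minors. Its Gauss--Borel factorization gives biorthogonal sequences $B_n,A_m$ with positive leading coefficients. The matrix $T_{n,m}=\int xB_n\,d\Psi A_m$ is then $(p,q)$-banded and is a recursion matrix of $\Psi$.

Let $T$ be any such matrix, and let $0\le k\le p$. Pair $B_0,\dots,B_{k+n-1}$ with $A_0,\dots,A_{k-1},xA_0,\dots,xA_{n-1}$. The resulting matrix is
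\[
\begin{bmatrix}I_k&*\\0&T[k{:}k+n-1;0{:}n-1]\end{bmatrix}.
\]
By triangularity, its determinant is a positive multiple of \eqref{e:momdet}, where the columns are the nested family $f_0,\dots,f_{k-1},xf_0,\dots,xf_{n-1}$. This and the transposed argument give condition (3) of Lemma~\ref{l:minors}.
\end{proof}

\section{Spectral theory}

\subsection{Discrete Nikishin systems}

We first approximate $T$. The eigenvalues of the shifted pencils below are a variant of the generalized eigenvalues of Duits and Kuijlaars \cite{DK}. They were studied through total positivity in \cite{DL}.

\begin{pro}\label{p:discrete}
If $T$ is oscillatory, there are compact Nikishin systems $\Psi^N=(u^N)^\top v^N\sigma^N$ such that
\[
\int x^m\,d\Psi^N\longrightarrow T^m[0{:}q-1;0{:}p-1]\qquad\text{for every }m\ge0 .
\]
\end{pro}

\begin{proof}
Fix $n>p+q$. Let $C$ and $G$ be TP matrices of order $n$, and put $E=JGJ$. For $0\le k\le p$ define
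\[
C_k=C[k{:}n-1;0{:}n-1-k],\qquad E_k=(-1)^kE[k{:}n-1;0{:}n-1-k].
\]
Then $JE_kJ$ is a submatrix of $G$. Hence $E_k^{-1}$, $C_kE_k^{-1}$ and $E_k^{-1}C_k$ are TP.

Fix $k$, and let $\lambda_1>\lambda_2>\dots>0$ be the eigenvalues of $C_kE_k^{-1}$. Choose rows $\ell_j$ and columns $z_j$, with first entries $1$, such that $\ell_jC_k=\lambda_j\ell_jE_k$ and $C_kz_j=\lambda_jE_kz_j$. Put $r_j=E_kz_j$. Then
\begin{equation}\label{e:resolvent}
(C_k+tE_k)^{-1}=\sum_j\frac{\theta_j\,z_j\ell_j}{t+\lambda_j},\qquad \theta_j=\frac1{\ell_jr_j}.
\end{equation}
Both $r_j$ and $z_j=E_k^{-1}r_j$ have $j-1$ sign changes. By Theorem~\ref{t:classical}(2), the first entry of $r_j$ is positive. Its product with $\theta_j$ is the residue at $\lambda_j$ of the upper left entry of $(x-C_kE_k^{-1})^{-1}$, which is positive by interlacing. Thus $\theta_j>0$.

For $k\ge1$, let $\mathsf c_k$ and $\mathsf d_k$ be row $k-1$ of $C$ and of $(-1)^kE$, restricted to the columns $0,\dots,n-1-k$. For $t>0$ put
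\[
y^k(t)=\big(1,\,-(\mathsf c_k+t\mathsf d_k)(C_k+tE_k)^{-1}\big).
\]
This is the only row with first entry $1$ that annihilates all columns of $C_{k-1}-tE_{k-1}$ except possibly the last. Consequently, the eigenvectors of index $k$ are $\ell_j=y^{k+1}(\lambda_j)$ for $k<p$. By \eqref{e:resolvent},
\begin{equation}\label{e:yk}
y^k(t)=\Big(1,\ \text{const}-\sum_j\frac{\theta_j(\mathsf c_k-\lambda_j\mathsf d_k)z_j}{t+\lambda_j}\,\ell_j\Big).
\end{equation}

We claim that the weights in \eqref{e:yk} are nonnegative. The TP matrix $\left[\begin{smallmatrix}\mathsf c_k\\C_k\end{smallmatrix}\right]$ maps $z_j$ to a vector with at most $j-1$ sign changes. All of them already occur in its lower part $\lambda_jr_j$, which begins with a positive entry. Hence $\mathsf c_kz_j\ge0$. Likewise, $\left[\begin{smallmatrix}-\mathsf d_kJ\\JE_kJ\end{smallmatrix}\right]$ is a submatrix of $G$, and it maps $Jz_j$ to $\left[\begin{smallmatrix}-\mathsf d_kz_j\\Jr_j\end{smallmatrix}\right]$. The vectors $Jz_j$ and $Jr_j$ have the same number of sign changes, so $\mathsf d_kz_j\le0$. This proves the claim.

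It follows that the first $p-k+1$ entries of $y^k$, for $k=1,\dots,p$, are the levels of a compact chain $v$, except that the measures $\rho$ have finite support. The transposed matrices give in the same way a chain $u$ of length $q$. Now take $k=0$. The first $p$ entries of $\ell_j$ are $v(\lambda_j)$, and the first $q$ entries of $z_j$ are $u(\lambda_j)$. Letting $t\to\infty$ in \eqref{e:resolvent} gives $E^{-1}=\sum_j\theta_jz_j\ell_j$, so
\[
\sum_j\theta_j\lambda_j^m\,u(\lambda_j)^\top v(\lambda_j)=\big((E^{-1}C)^mE^{-1}\big)[0{:}q-1;0{:}p-1].
\]

Given $N$, choose $n$ so large that $T$ and its truncation of order $n$ have the same upper left $q\times p$ blocks in their first $N$ powers. By Theorem~\ref{t:classical}(1), we can take $C$ close to this truncation and $G$ close to the identity. Finally, add a small multiple of Lebesgue measure on $[1,2]$ to $\sum_j\theta_j\delta_{\lambda_j}$ and to every $\rho$. This makes all supports infinite, and the moments depend continuously on the perturbation. We obtain $\Psi^N$ whose moments of order at most $N$ are within $1/N$ of the required ones.
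\end{proof}

\subsection{Compactness}

Convergence of measures will mean convergence against continuous functions on $[0,\infty]$, and $\|\cdot\|$ is the total variation. Chains converge if $c$ and $\tau$ converge at every level. In that case the functions converge locally uniformly in $\C\setminus(-\infty,0]$. We pass to subsequences without changing notation.

Measures $\mu_1,\dots,\mu_a$ are called \emph{free} if no nontrivial combination $\sum_bP_b\mu_b$ with polynomial coefficients vanishes on $(0,\infty)$. In particular, free measures have infinite support in $(0,\infty)$.

\begin{lemma}[Absence of cancellation]\label{l:cancel}
Let $w_1^N,\dots,w_a^N$ be continuous functions on $(0,\infty)$ such that no nontrivial linear combination has more than $a-1$ zeros. Let $\sigma^N$ be positive measures with compact support in $(0,\infty)$, and put $\mu_b^N=w_b^N\sigma^N$. Assume that $\mu_1^N,\dots,\mu^N_{a-1}$ converge to free measures, and that $\int(1+x)^{-i}d\mu_a^N$ is bounded for $0\le i<a$. Then $\|\mu_a^N\|$ is bounded.
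\end{lemma}

\begin{proof}
Otherwise, after rescaling $w_a^N$, we may assume that these integrals tend to zero while $|\mu_a^N|$ converges to a probability measure $\lambda$.

Consider $F^N=w_a^N-\sum_{b<a}\gamma_b^Nw_b^N$ with $\gamma^N_b\to0$. We may assume that the points where $F^N$ changes sign converge to a finite set $Z\subset[0,\infty]$. We claim that $\lambda$ is carried by $Z$. Let $Q_N$ be the monic polynomial in $1/(1+x)$ with simple zeros at these points. Its degree is less than $a$, so
\[
\int|Q_N||F^N|\,d\sigma^N=\Big|\int Q_NF^N\,d\sigma^N\Big|\longrightarrow0 .
\]
Since $\|F^N\sigma^N-\mu_a^N\|\to0$, we get $\int|\lim Q_N|\,d\lambda=0$, which is the claim.

Apply the claim with $\gamma^N=0$, and let $Z$ be the set obtained. Write the limit $\mu=(\mu_1,\dots,\mu_{a-1})$ as $h|\mu|$. By freeness, its components are linearly independent on $\Omega=(0,\infty)\setminus Z$. Hence $\det(h_b(x_j))\,d|\mu|^{\otimes(a-1)}$ is a nonzero measure on $\Omega^{a-1}$, and it vanishes where two coordinates agree. So there are continuous $\chi_1,\dots,\chi_{a-1}\ge0$, supported in disjoint compact intervals of $\Omega$, with $\det(\int\chi_j\,d\mu_b)\ne0$.

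As $\int\chi_j\,d\mu_a^N\to0$, we can choose $\gamma^N\to0$ so that $\int\chi_jF^Nd\sigma^N=0$ for all $j$. Then $F^N$ has a zero in each of the $a-1$ intervals, and hence no other zeros. By the claim, $\lambda$ is carried by these intervals. They are disjoint from $Z$, a contradiction.
\end{proof}

By Proposition~\ref{p:cheb}, the first $a$ entries of a compact chain satisfy the hypothesis on zeros.

\begin{lemma}[Convergence of chains]\label{l:chains}
Let $w^N$ be compact chains of length $p$, and $\sigma^N$ positive measures with compact support in $(0,\infty)$. Assume that $w^N\sigma^N\to\mu$ and that the components of $\mu$ are free. Then a subsequence of $w^N$ converges to a chain $w$ whose measure $\tau$ has free components at every level. Moreover, $\mu=w\mu_1$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=1$ being trivial. We show successively for $a=2,\dots,p$ that $c_a^N$ and $\tau_a^N$ converge along a subsequence, and that the limits $\tau_2,\dots,\tau_a$ are free. The induction hypothesis applied to $\tau^N=w'^N\rho^N$ then finishes the proof.

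The measure $\mu_1$ has infinite support, so there are $a$ disjoint compact intervals of $(0,\infty)$ whose $\sigma^N$-masses stay away from zero. Since $\|w_a^N\sigma^N\|$ is bounded, they contain points $x_1,\dots,x_a$, depending on $N$, at which $w_a^N$ is bounded. We may assume that these points converge. Put $g_N(t)=\prod_{l=1}^a\frac{1+t}{x_l+t}$. For $2\le i\le a$,
\[
\frac{w_a^N(x_i)-w_a^N(x_1)}{x_i-x_1}=\int\prod_{l\ne1,i}\frac{x_l+t}{1+t}\;g_N(t)\,d\tau_a^N(t).
\]
The $a-1$ products converge to a basis of the polynomials of degree at most $a-2$ in $1/(1+t)$. Also, $g_N$ converges uniformly on $[0,\infty]$ to a positive function. Lemma~\ref{l:cancel}, applied to the first $a-1$ entries of $w'^N$ and to $g_N\rho^N$, shows that $\|\tau_a^N\|$ is bounded. Then $c_a^N$ is bounded too, and we pass to the limit. In particular, $\mu_b=w_b\mu_1$ on $(0,\infty)$ for $b\le a$.

Suppose that $\sum_{b=2}^aP_b(-t)\,d\tau_b(t)=0$ on $(0,\infty)$. The end masses contribute to $w_b$ only multiples of $1-1/x$ and $x-1$. So, by \eqref{e:division}, $P=x\sum_bP_bw_b$ is a polynomial. Then $\sum_{b=2}^axP_b\mu_b-P\mu_1=0$ on $(0,\infty)$, and the freeness of $\mu$ gives $P_b=0$ for all $b$.
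\end{proof}

\subsection{The end masses of a limit}

The cones $\CC_0^r(w)$ record what can collapse into the origin.

\begin{lemma}\label{l:ends}
Let $w^N\to w$ as in Lemma~\ref{l:chains}. Let $\Gamma^N$ be positive measures with compact support in $(0,\varepsilon_N]$, where $\varepsilon_N\to0$ and $\int|w^N|\,d\Gamma^N$ is bounded. Let $\pi^N$ be measures on $\{x_1<\dots<x_r\}$ with $0\le\pi^N\le\mathrm{const}\cdot(\Gamma^N)^{\otimes r}$. Then every limit point $\omega$ of
\[
\int w^N(x_1)\wedge\dots\wedge w^N(x_r)\,d\pi^N
\]
belongs to $\CC_0^r(w)$. For $r=0$ the $\pi^N$ are numbers, and the assertion is that $1\in\CC_0^0(w)$.
\end{lemma}

\begin{proof}
We use induction on $p$, for all $r$ at once. The case $p=1$ is clear. We may assume that $\varepsilon_N<1$ and $\|\Gamma^N\|\to\gamma$. For $x<1$ write
\[
L(x,t)=-K(x,t)=\frac{(1-x)(1+t)}{x+t}>0,\qquad g_N(t)=\int L(x,t)\,d\Gamma^N(x),\qquad\widetilde\Gamma^N=(1+g_N)\rho^N .
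\]

\emph{Step 1: $\int|w'^N|\,d\widetilde\Gamma^N$ is bounded.} The integral $\int g_N\,d\tau^N=\int(\e_1+c^N-w^N)\,d\Gamma^N$ is bounded. Moreover,
\[
g_N(t)\big(1-(1+t)^{-i}\big)\le i\,g_N(t)\,\frac t{1+t}\le i\,\|\Gamma^N\|.
\]
So all the integrals $\int(1+t)^{-i}w'^N\,d\widetilde\Gamma^N$ are bounded. On $(0,\infty)$, any limit of a component of $w'^N\widetilde\Gamma^N$ equals the corresponding component of $(1+\gamma(1+t)/t)\,\tau$, and these are free. We can therefore apply Lemma~\ref{l:cancel} to one component after another.

Suppose $\gamma>0$. For each $\delta>0$ and large $N$ we have $g_N(t)\ge\gamma(1+t)/(2(t+\delta))$. Hence $\int\frac{1+t}{t+\delta}\,d|\tau|$ is bounded independently of $\delta$. It follows that $\tau(\{0\})=0$ and that the integral defining $w(0)$ converges. Put $h=w(0)$ if $\gamma>0$, and $h=0$ if $\gamma=0$.

\emph{Step 2: separation of scales.} For $\delta>0$ split
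\[
w^N(x)=\Big(\e_1+c^N+\int_{t>\delta}K(x,t)\,d\tau^N\Big)-b^N(x),\qquad b^N(x)=\int_{t\le\delta}L(x,t)\,d\tau^N .
\]
If $\delta$ is fixed and is not an atom of $\rho$, the bracket converges uniformly on $(0,\varepsilon_N]$ to $\e_1+c+\int_{t>\delta}K(0,t)\,d\tau$. When $\gamma>0$, this vector tends to $w(0)$ as $\delta\to0$. A diagonal argument therefore gives $\delta=\delta_N\to0$, decreasing slowly enough, such that
\[
\int|w^N-h+b^N|\,d\Gamma^N\to0,\qquad\int_{t\le\delta_N}(1+t)\,d\tau^N\to\tau(\{0\}).
\]
Since $\pi^N$ is dominated by $(\Gamma^N)^{\otimes r}$, we may replace $w^N$ by $h-b^N$ in the definition of $\omega$.

\emph{Step 3: passage to the next level.} Write $\tau^N_{(s)}=d\tau^N(t_1)\wedge\dots\wedge d\tau^N(t_s)$, and integrate over $t_1<\dots<t_s\le\delta_N$. Expanding the product,
\[
\bigwedge_{i=1}^r\big(h-b^N(x_i)\big)=(-1)^r\int\det\big(L(x_i,t_l)\big)\,\tau^N_{(r)}
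+(-1)^{r-1}\Big(\int\det\big(L(x_i,t_l),1\big)\,\tau^N_{(r-1)}\Big)\wedge h .
\]
The second determinant has a last column of ones, and that term is absent for $r=0$. The first determinant is a positive multiple of a Cauchy determinant. In the second we may replace $L(x,t)$ by $(1+t)^2/(x+t)$, and we obtain a limit of rescaled Cauchy determinants with $t_r\to\infty$. Both are therefore nonnegative.

Integrating them against $\pi^N$ gives nonnegative densities bounded by $\mathrm{const}\cdot\prod_lg_N(t_l)$. By Step 1, the induction hypothesis applies to $w'^N$ and the restriction of $\widetilde\Gamma^N$ to $(0,\delta_N]$. It gives
\[
\omega=(-1)^r\omega'+(-1)^{r-1}\omega''\wedge h,\qquad\omega'\in\CC_0^r(w'),\quad\omega''\in\CC_0^{r-1}(w').
\]
If $\tau(\{0\})=0$, then $\HH_0^s=\CC_0^s(w')$ for all $s$ and we are done.

Otherwise $\gamma=0$ and $h=0$. By Step 2, $\omega'\wedge\tau(\{0\})$ is a limit of integrals of the same kind against $\tau^N_{(r+1)}$. The kernel is now the determinant with rows $L(x_i,t_l)$ and last row $1+t_l$. This is a limit of rescaled Cauchy determinants with $x_{r+1}\to\infty$, so it is nonnegative, and it is dominated as before. By induction, $\omega'\wedge\tau(\{0\})\in\CC_0^{r+1}(w')$. Thus $\omega'\in\HH_0^r$.
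\end{proof}

\begin{coro}\label{c:adm}
The limit chain in Lemma~\ref{l:chains} is admissible.
\end{coro}

\begin{proof}
Lemma~\ref{l:ends} gives $1\in\CC_0^0(w)$. Since $K(1/x,1/t)=-K(x,t)$, the function $w^*(x)=w(1/x)J$ is a chain. Its next level is $(w')^*$, and its measure is the image of $\tau J$ under $t\mapsto1/t$, with $J$ of order $p-1$. By induction on $p$, the map $m^1\wedge\dots\wedge m^r\mapsto m^rJ\wedge\dots\wedge m^1J$ sends $\CC_0^r(w^*)$ onto $\CC_\infty^r(w)$. Lemma~\ref{l:ends} applied to $(w^N)^*\to w^*$ now gives $1\in\CC_\infty^0(w)$.
\end{proof}

\subsection{Favard theorem}

\begin{teo}[Favard theorem and its converse]\label{t:main}
A $(p,q)$-banded matrix $T$, bounded or not, is oscillatory if and only if it is a recursion matrix of an admissible Nikishin system
\[
d\Psi=u^\top v\,d\sigma+M\,d\delta_0 .
\]
In that case one can take $\xi=I_q$ and $\nu=I_p$. Every admissible Nikishin system arises from some oscillatory $T$.
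\end{teo}

\begin{proof}
The ``if'' part and the last assertion are Proposition~\ref{p:inverse}. Let $T$ be oscillatory, take $\xi=I_q$ and $\nu=I_p$, and let $\Psi^N$ be as in Proposition~\ref{p:discrete}.

\emph{The first row and column.} We show by induction on $a$ that $\int(1+x)^m|v_a^N|\,d\sigma^N$ is bounded for every $m$. Assume this for the indices $b<a$. Then we may suppose that $(1+x)^mv_b^N\sigma^N\to(1+x)^m\psi_{1,b}$ for all $m$, where the measures $\psi_{1,b}$ live on $[0,\infty)$ and have the moments \eqref{e:moments}.

These measures are free. Indeed, a relation on $(0,\infty)$, multiplied by $x$, gives a nonzero vector $P=\sum_j\gamma_jA_j$ with $\sum_bP_b\psi_{1,b}=0$ on $[0,\infty)$. Taking moments, $\sum_j(T^n)_{0,j}\gamma_j=0$ for all $n$, contrary to Lemma~\ref{l:cyclic}. Now Lemma~\ref{l:cancel}, applied to $(1+x)^m\sigma^N$ with $m\ge a-1$, gives the bound for the index $a$.

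Thus $v^N\sigma^N$ converges to a vector of free measures. By Lemma~\ref{l:chains} and Corollary~\ref{c:adm}, $v^N$ converges to an admissible chain $v$. The same argument for $T^\top$ shows that $u^N$ converges to an admissible chain $u$. Let $\sigma$ be the restriction of $\psi_{1,1}$ to $(0,\infty)$; it has infinite support.

\emph{The other entries.} Fix $0<z_1<z_2<\cdots$ and put $\Pi_a(x)=\prod_{i<a}(x-z_i)$. Add to $v_a^N$ a combination of $v^N_1,\dots,v^N_{a-1}$ so that the result $\tilde v_a^N$ vanishes at $z_1,\dots,z_{a-1}$. By Proposition~\ref{p:cheb}, the coefficients converge and $\Pi_a\tilde v_a^N\ge0$. Define $\tilde u_b^N$ in the same way. The integrals
\[
\int(1+x)^m\,\Pi_b\tilde u_b^N\,\Pi_a\tilde v_a^N\,d\sigma^N
\]
have nonnegative integrands. They are bounded, being combinations of moments of $\Psi^N$ with bounded coefficients. Near the points $z_i$ the functions $u^N,v^N$ are bounded. Hence $\int(1+x)^m|u^N||v^N|\,d\sigma^N$ is bounded for every $m$.

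So $\Psi^N$ converges, together with its moments, to a matrix of measures $\Psi$ on $[0,\infty)$. By \eqref{e:moments} it is a spectral matrix of $T$, and it equals $u^\top v\,\sigma$ on $(0,\infty)$.

\emph{The mass at the origin.} Put $M=\Psi(\{0\})$. If $\varepsilon_N\to0$ slowly enough, then $\Psi^N((0,\varepsilon_N])\to M$. Let $\alpha,\beta$ be as in \eqref{e:M}. Put $\alpha^N=\alpha(u^N(x_1)\wedge\dots\wedge u^N(x_r))$, and define $\beta^N$ likewise from $v^N$. Then
\[
(\alpha\otimes\beta)(\Lambda^rM)=\lim_N\int_{x_1<\dots<x_r\le\varepsilon_N}\alpha^N\beta^N\,d(\sigma^N)^{\otimes r}.
\]
Apply Lemma~\ref{l:ends} to $u^N$, with $\Gamma^N=|v^N|\sigma^N$ on $(0,\varepsilon_N]$, and with $\pi^N$ the restriction of $(\Gamma^N)^{\otimes r}$ to the ordered tuples where $\alpha^N<0$. Since $\alpha\ge0$ on $\CC_0^r(u)$, we get $\int|\alpha^N|\,d\pi^N\to0$. As $|\beta^N|\le\mathrm{const}\cdot\prod_i|v^N(x_i)|$, the region $\alpha^N<0$ contributes nothing to the limit. By symmetry, neither does the region $\beta^N<0$. This proves \eqref{e:M}.
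\end{proof}

By the Nevanlinna representation, the chains $(1,f)$ that are admissible are those in which $f$ is a nonrational Pick function on $\C\setminus(-\infty,0]$. That is, $f$ is holomorphic there, real on $(0,\infty)$, and maps the upper half-plane into itself. The theorem then takes a simple form.

\begin{coro}[Tetradiagonal matrices]\label{c:tetra}
A $(2,1)$-banded matrix is oscillatory if and only if it is a recursion matrix of a pair
\[
\psi_1=\sigma+m_1\delta_0,\qquad\psi_2=f\sigma+m_2\delta_0 ,
\]
where $\sigma$ is a positive measure on $(0,\infty)$ with infinite support, $f$ is a nonrational Pick function on $\C\setminus(-\infty,0]$, $m_1\ge0$, and $m_2\le m_1f(x)$ for all $x>0$.
\end{coro}

\begin{rem}
End masses cannot be left out. For $\sigma=dx$ on $[1,2]$ the moments determine $f$, and $f=x+\log x$ has an end mass at $\infty$.
\end{rem}

\begin{rem}
Suppose that $p\ge2$ and that each truncation of $T$ has a PBF after a shift $s_N\ge0$, as in \cite{BFM26}. The inequality $T_{1,0}T_{2,1}\ge(T_{1,1}+s_N)T_{2,0}$ bounds the shifts. So $T+sI$ is TN for any limit point $s$, and Theorem~\ref{t:main} applies to it. The same holds if $q\ge2$.
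\end{rem}

\section{Applications}

\subsection{Positive measures without a bidiagonal factorization}

\begin{teo}\label{t:positive}
Let $T$ be a $(p,q)$-banded oscillatory matrix with $\|T\|_\infty<\infty$. There are initial conditions $\xi,\nu$, with diagonal entries of alternating signs, for which $T$ has a spectral matrix consisting of positive measures supported in $[0,\|T\|_\infty]$. These $pq$ measures are mutually absolutely continuous away from the origin.

The statement fails if $\xi$ and $\nu$ are required to have positive diagonals. It fails for all initial conditions if boundedness is dropped.
\end{teo}

\begin{proof}
Let $\Psi$ be given by Theorem~\ref{t:main}. For $m\ge1$ we have $\int x^md\sigma=(T^m)_{0,0}\le\|T\|_\infty^m$, so $\Psi$ is supported in $[0,\|T\|_\infty]$. Choose $\|T\|_\infty<z_1<z_2<\cdots$. For $m\in\R^p$, let $\beta_a(m)$ be the determinant formed by the first $a$ coordinates of $m,v(z_1),\dots,v(z_{a-1})$. By Proposition~\ref{p:cheb}:
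\begin{itemize}
\item the coefficient of $m_a$ in $\beta_a$ has the sign $(-1)^{a-1}$;
\item $\beta_a(v(x))>0$ for $0<x<z_1$;
\item $\beta_a\ge0$ on $\CC_0^1(v)$.
\end{itemize}
Define $\alpha_b$ in the same way from $u$. The measures
\[
(\alpha_b\otimes\beta_a)(\Psi)=\alpha_b(u)\,\beta_a(v)\,\sigma+(\alpha_b\otimes\beta_a)(M)\,\delta_0
\]
are positive by \eqref{e:M}. They are the entries of $\xi^{-1}\Psi\nu^{-\top}$ for triangular $\xi,\nu$ of the stated form.

For the counterexamples, note that $\log x=\int_0^\infty K(x,t)(1+t)^{-2}dt$. By Proposition~\ref{p:inverse}, both
\[
(1,\log x)\,dx\ \text{ on }(0,1)\qquad\text{and}\qquad(1,\log x)\,e^{-x}dx\ \text{ on }(0,\infty)
\]
have oscillatory tetradiagonal recursion matrices. We normalize them by $T_{n,n+1}=1$.

The first matrix is bounded. Indeed, its entries are nonnegative, so
\[
\big((T^k)_{n,n}\big)^m\le(T^{km})_{n,n}=\int x^{km}B_n\,d\Psi A_n .
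\]
The right side is bounded in $m$. Hence $(T^k)_{n,n}\le1$ for all $k$, and $T_{n+k,n}\le(T^{k+1})_{n,n}\le1$.

By \eqref{e:moments}, for any initial conditions the second measure has the moments of $(c_1+c_2\log x)\,dx$, respectively $(c_1+c_2\log x)e^{-x}dx$, with $c_2\ne0$. If the diagonals of $\xi$ and $\nu$ are positive, then $c_2>0$. These moments are $O((n+1)!)$. A positive measure on $\R$ with the same moments would have a Fourier transform analytic in a strip, and so would equal the signed measure. But in the first example the density is negative near $0$ when $c_2>0$. In the second it changes sign for every $c_2\ne0$.
\end{proof}

\begin{rem}
By the theorem of \cite{BFM22}, the first example has no PBF. All its truncations have one \cite{M26b}, so the coherence hypothesis in \cite{BFM26} cannot be omitted.
\end{rem}

\subsection{Oscillation and the AT property}

A spectral matrix is determined by $T$ only up to triangular changes. These preserve the span of the functions $x^jv_a$, $0\le j<n_a$, when $n_1\ge\dots\ge n_p$. So the decreasing multi-indices are the natural ones for the question raised in \cite{BFM22}.

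\begin{coro}\label{c:AT}
\leavevmode
\begin{enumerate}
\item If $T$ is oscillatory, the weights $u$ and $v$ of Theorem~\ref{t:main} are AT systems on $(0,\infty)$ for all decreasing multi-indices. The moment determinant of any two decreasing multi-indices of equal size is positive.
\item Let $v=(1,v_2,\dots,v_p)$ be continuous on a nondegenerate compact interval $\Delta\subset(0,\infty)$. Assume $D_v(x)>0$ for all nested families and all increasing tuples in $\Delta$. Then $v\,dx$ on $\Delta$ has an oscillatory recursion matrix, and after a triangular change $v$ is the restriction of an admissible chain.
\end{enumerate}
\end{coro}

\begin{proof}
Part (1) is contained in Propositions~\ref{p:cheb} and~\ref{p:inverse}. For (2), observe that when $M=0$ the proof of Proposition~\ref{p:inverse} uses only the positivity of $D_u$ and $D_v$. So the recursion matrix is oscillatory. Theorem~\ref{t:main} provides an admissible Nikishin system whose moments are those of a triangular transform of $v\,dx$. Its first entry is positive and its moments grow at most geometrically, so the system has compact support. By the Weierstrass theorem the two vector measures coincide.
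\end{proof}

For $p=2$, part (2) is a form of Loewner's theorem on operator monotone functions \cite{Loewner}. The signs of the determinants matter. The pair $(1,x^{3/2})$ is an AT system on $(0,1)$, but $x^{3/2}$ is not a Pick function. By Corollary~\ref{c:tetra} and the uniqueness argument just given, it has no oscillatory recursion matrix.

\subsection{Markov chains}

The Karlin--McGregor representation \cite{KM} was obtained in \cite{BFM22,BFMMarkov} for transition matrices with a stochastic bidiagonal factorization. Total nonnegativity is enough.

\begin{coro}
Let $P$ be a $(p,q)$-banded stochastic TN matrix. For suitable initial conditions there is a matrix $\Psi$ of positive measures on $[0,1]$ such that
\[
(P^n)_{i,j}=\int_0^1x^nB_i(x)\,d\Psi(x)\,A_j(x).
\]
The Markov chain is recurrent if and only if $\int_0^1(1-x)^{-1}d\psi_{1,1}(x)=\infty$.
\end{coro}

\begin{proof}
The formula follows from Lemma~\ref{l:minors} and Theorem~\ref{t:positive}, since $\|P\|_\infty=1$. The Markov chain is irreducible, and $\sum_n(P^n)_{0,0}$ is a positive multiple of the integral.
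\end{proof}

\section*{Conclusions and outlook}

Oscillatory banded matrices correspond to admissible Nikishin systems in the same way as totally nonnegative Jacobi matrices correspond to measures on a half-line. This gives necessary and sufficient conditions on the recursion coefficients for that class of measures. It does not settle the problem of \cite{CVA} for arbitrary positive measures. The following questions are left open:
\begin{enumerate}
\item Is there a comparable description of the recursion matrices of Angelesco systems?
\item For which unbounded oscillatory matrices is the Nikishin spectral matrix unique, and which of them have positive spectral measures?
\item When can the initial conditions be chosen so that Corollary~\ref{c:AT}(1) holds for all multi-indices, as it does for the systems of \cite{FL1,FL2}?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AKS} A. I. Aptekarev, V. A. Kalyagin, and E. B. Saff, \emph{Higher-order three-term recurrences and asymptotics of multiple orthogonal polynomials}, Constr. Approx. \textbf{30} (2009) 175--223.

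\bibitem{BGL} D. Barrios Rolan\'ia, J. S. Geronimo, and G. L\'opez Lagomasino, \emph{High order recurrence relation, Hermite--Pad\'e approximation, and Nikishin systems}, arXiv:1604.07772.

\bibitem{BFM22} A. Branquinho, A. Foulqui\'e-Moreno, and M. Ma\~nas, \emph{Oscillatory banded Hessenberg matrices, multiple orthogonal polynomials and Markov chains}, arXiv preprint (2022).

\bibitem{BFMtetra} \bysame, \emph{Positive bidiagonal factorization of tetradiagonal Hessenberg matrices}, arXiv:2210.10728.

\bibitem{BFM23} \bysame, \emph{Spectral theory for bounded banded matrices with positive bidiagonal factorization and mixed multiple orthogonal polynomials}, Adv. Math. \textbf{434} (2023) 109313.

\bibitem{BFM24} \bysame, \emph{Banded totally positive matrices and normality for mixed multiple orthogonal polynomials}, arXiv:2404.13965.

\bibitem{BFMMarkov} \bysame, \emph{Spectral theory for Markov chains with transition matrix admitting a stochastic bidiagonal factorization}, arXiv:2601.10890.

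\bibitem{BFM26} \bysame, \emph{Unbounded banded matrices, shifted positive bidiagonal factorizations, and mixed-type multiple orthogonality}, arXiv:2601.12453.

\bibitem{CVA} J. Coussement and W. Van Assche, \emph{Gaussian quadrature for multiple orthogonal polynomials}, J. Comput. Appl. Math. \textbf{178} (2005) 131--145.

\bibitem{DL} S. Delvaux and A. L\'opez Garc\'ia, \emph{High order three-term recursions, Riemann--Hilbert minors and Nikishin systems on star-like sets}, arXiv:1202.4000.

\bibitem{DK} M. Duits and A. B. J. Kuijlaars, \emph{An equilibrium problem for the limiting eigenvalue distribution of banded Toeplitz matrices}, SIAM J. Matrix Anal. Appl. \textbf{30} (2008) 173--196.

\bibitem{FLLS} U. Fidalgo Prieto, A. L\'opez Garc\'ia, G. L\'opez Lagomasino, and V. N. Sorokin, \emph{Mixed type multiple orthogonal polynomials for two Nikishin systems}, arXiv:0812.1219.

\bibitem{FL1} U. Fidalgo Prieto and G. L\'opez Lagomasino, \emph{Nikishin systems are perfect}, arXiv:1001.0554.

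\bibitem{FL2} \bysame, \emph{Nikishin systems are perfect. Case of unbounded and touching supports}, arXiv:1009.1922.

\bibitem{GK} F. R. Gantmacher and M. G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, AMS Chelsea, 2002.

\bibitem{KM} S. Karlin and J. McGregor, \emph{Random walks}, Illinois J. Math. \textbf{3} (1959) 66--81.

\bibitem{Kui} A. B. J. Kuijlaars, \emph{Multiple orthogonal polynomial ensembles}, Contemp. Math. \textbf{507} (2010) 155--176.

\bibitem{Lima} H. Lima, \emph{Multiple orthogonal polynomials associated with branched continued fractions for ratios of hypergeometric series}, arXiv:2208.03539.

\bibitem{LM} A. L\'opez-Garc\'ia and E. Mi\~na-D\'iaz, \emph{Nikishin systems on star-like sets: algebraic properties and weak asymptotics of the associated multiple orthogonal polynomials}, arXiv:1606.08047.

\bibitem{Loewner} K. L\"owner, \emph{\"Uber monotone Matrixfunktionen}, Math. Z. \textbf{38} (1934) 177--216.

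\bibitem{M26a} M. Ma\~nas, \emph{Positive bidiagonal factorizations: combinatorial structure, spectral theory, and matrix continued fractions}, arXiv:2609.26066.

\bibitem{M26b} \bysame, \emph{Banded totally positive matrices and positive bidiagonal factorizations: existence, stability, and Toeplitz orthogonality}, arXiv:2610.08568.

\bibitem{Nik} E. M. Nikishin, \emph{On simultaneous Pad\'e approximants}, Math. USSR Sb. \textbf{41} (1982) 409--425.

\bibitem{PSZ} M. P\'etr\'eolle, A. D. Sokal, and B.-X. Zhu, \emph{Lattice paths and branched continued fractions: an infinite sequence of generalizations of the Stieltjes--Rogers and Thron--Rogers polynomials, with coefficientwise Hankel-total positivity}, arXiv:1807.03271.

\bibitem{Pinkus} A. Pinkus, \emph{Totally Positive Matrices}, Cambridge Tracts in Mathematics \textbf{181}, Cambridge University Press, 2010.

\end{thebibliography}
\end{document}
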